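\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\ZZ{\mathbb Z}\def\NN{\mathbb N}
\def\eps{\varepsilon}\def\ii{\mathrm i}\def\dif{\,\mathrm d}
\def\T{\mathcal T}\def\J{\mathcal J}\def\A{\mathcal A}\def\N{\mathcal N}
\def\bm{\mathbf m}\def\ba{\mathbf a}\def\bt{\mathbf t}\def\bs{\mathbf s}
\DeclareMathOperator{\RE}{Re}\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Transverse instability of all small-amplitude\\ periodic gravity--capillary water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every two-dimensional periodic gravity--capillary wave of sufficiently small amplitude on water of finite depth is transversely linearly unstable. There is no restriction on the Froude and Weber numbers and no non-resonance or symmetry assumption, so that Wilton ripples of all orders and bimodal waves are included. The growing modes are doubly periodic. In the direction of propagation they have the period of the wave, except possibly for one family of waves and for parameters in the zero set of an explicit nontrivial analytic function, where we use a multiple of this period. We also obtain a dimension-breaking bifurcation from all unimodal waves, all second-order Wilton ripples, and all other even nondegenerate waves of small amplitude. The proofs use no computer assistance.
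\end{abstract}

\section{Introduction}

An ideal fluid in irrotational motion fills the layer $0<y<1+\eta(x,z,t)$ above a flat bed. We use a frame which moves along the $x$-axis, and units in which the reference depth and the speed of the frame are equal to one. With $\nabla=(\partial_x,\partial_z)$, the velocity potential $\phi$ and the elevation $\eta$ satisfy
\begin{equation}\label{euler}
\begin{aligned}
&\phi_{xx}+\phi_{yy}+\phi_{zz}=0\ \text{ in the fluid},\qquad \phi_y=0&&\text{on }y=0,\\
&\eta_t-\eta_x+\nabla\eta\cdot\nabla\phi=\phi_y&&\text{on }y=1+\eta,\\
&\phi_t-\phi_x+\tfrac12(|\nabla\phi|^2+\phi_y^2)+\alpha\eta
=\beta\,\nabla\cdot\frac{\nabla\eta}{\sqrt{1+|\nabla\eta|^2}}&&\text{on }y=1+\eta.
\end{aligned}
\end{equation}
Here $\alpha>0$ is the inverse square of the Froude number and $\beta>0$ is the Weber number. By a \emph{periodic wave with wavenumber $\kappa$} we mean a solution which is independent of $z$ and $t$ and $2\pi/\kappa$-periodic in $x$, with $0\ne\eta\in H^5_{\rm per}$. The period need not be minimal.

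Small periodic waves come from the positive roots of the dispersion function
\[
e(k)=\alpha+\beta k^2-k\coth k .
\]
These roots are well known; we use the terminology of \cite{HTW}.
\begin{enumerate}
\item If $\alpha<1$ (Region~I), or if $\alpha=1$ and $\beta<1/3$, there is one simple root $k_*$, and $e>0$ on $(k_*,\infty)$.
\item If $\alpha>1$ and $\beta$ is less than a critical value $\beta(\alpha)$ (Region~II), there are two simple roots $k_{*,1}<k_{*,2}$, and $e<0$ precisely between them.
\item On the curve $\Gamma=\{\beta=\beta(\alpha)\}$ there is one double root, and $e\ge0$.
\end{enumerate}
There are no positive roots otherwise. Region~II contains the resonance curves $\Gamma_n=\{k_{*,2}=nk_{*,1}\}$, $n\geq2$, near which one finds Wilton ripples. We denote by $\mathcal R$ the part of Region~II in which $2k_{*,1}<k_{*,2}$. For each $\alpha>1$ it contains all sufficiently small $\beta$.

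Given an integer $m\ge1$, we call a periodic wave \emph{$m$-unstable} if the linearization of \eqref{euler} at the wave has a nontrivial solution which grows like $e^{\lambda t}$ with $\RE\lambda>0$, depends on $z$ through $e^{\ii\ell z}$ with $\ell>0$, and is $2\pi m/\kappa$-periodic in $x$. Such a solution is bounded in $x$ and $z$, so the wave is transversely linearly unstable.

For large surface tension, $1$-instability and the bifurcation of three-dimensional waves were proved by Haragus \cite{H15}. Haragus, Truong and Wahl\'en \cite{HTW} obtained both results for the waves bifurcating in Region~I and in Region~II away from the curves $\Gamma_n$, with the exception of the family with wavenumbers near $k_{*,1}$ when $(\alpha,\beta)\in\mathcal R$. This is the family which tends to the gravity Stokes waves as $\beta\to0$. For it, the coefficient on which their proof rests has the wrong sign. The curves $\Gamma_n$ and $\Gamma$, the case $\alpha=1$, and waves built on both roots are also outside their analysis.

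For pure gravity waves, $1$-instability was proved by Creedon, Nguyen and Strauss in deep water \cite{CNS1} and at all but finitely many depths \cite{CNS2}. Jiao, Rodrigues, Sun and Yang \cite{JRSY} proved instability at every finite depth by varying the Floquet exponent, with a final step in interval arithmetic; see also \cite{BMR} for deep water. With surface tension, instabilities along the resonance curves of linear waves were computed by Zhang and Melville \cite{ZM}. Rigorous results for perturbations independent of $z$ can be found in \cite{HY,SW,HM} and, for Wilton ripples, in \cite{HY,HMPS}. Three-dimensional waves on a fixed resonant lattice are constructed variationally in \cite{BBM}.

Our approach replaces the spatial dynamics of \cite{HTW} by a scalar operator which is monotone in $\ell^2$, in the spirit of Rousset and Tzvetkov \cite{RT}. Outside $\mathcal R$ the instability comes from the zero eigenvalue, as in \cite{HTW}. In $\mathcal R$ it comes from a collision of eigenvalues of opposite Krein signature, a classical mechanism \cite{Has,MS}. From \cite{JRSY} we take the idea of using that the coupling coefficient is analytic along a curve of collisions. The main new ingredient is an identity which shows that the interaction coefficient of a resonant triad never vanishes. It gives the instability of resonant waves. It also shows that the four-wave coupling coefficient has a pole on the analytic continuation of the curve of collisions, and hence cannot vanish identically. A contour integral argument allows any number of eigenvalues to collide.

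In Section~\ref{s5} we define an explicit real analytic function $b_0\not\equiv0$ on the connected open set $\mathcal R$. Its zero set $Z$ is relatively closed and has measure zero. Our result is the following.

\begin{thm}\label{main}
Let $\alpha_0,\beta_0,\kappa_0$ be any positive numbers. There exist $\delta>0$ and $m\in\NN$ such that the following holds for every periodic wave with
\[
|\alpha-\alpha_0|+|\beta-\beta_0|+|\kappa-\kappa_0|+\|\eta\|_{H^5_{\rm per}}<\delta .
\]
\begin{enumerate}[(i)]
\item (Transverse instability) The wave is $m$-unstable.
\item (Period of the perturbation) One can take $m=1$ unless $(\alpha_0,\beta_0)\in Z$ and $k_{*,1}\in\kappa_0\NN$. In that case one can take any sufficiently large $m$, with $\delta$ depending on $m$.
\item (Dimension-breaking bifurcation) Suppose that $\eta$ is even and nondegenerate, in the sense that the linearized steady two-dimensional problem has no nontrivial $2\pi/\kappa$-periodic solution with even elevation. Then there is an analytic curve $\tau\mapsto(\eta^\tau,\ell(\tau))$, $|\tau|<\tau_0$, of steady solutions with wavenumber $\kappa$ in $x$ and $\ell(\tau)>0$ in $z$, such that $\eta^0=\eta$ and $\eta^\tau$ depends on $z$ for $\tau\ne0$.

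The two assumptions on $\eta$ are not needed unless $\kappa_0\NN$ contains two roots of $e$ whose ratio is different from $2$.
\end{enumerate}
\end{thm}

The roots in the statement are those at $(\alpha_0,\beta_0)$. By compactness, the smallness condition in (i) is uniform on compact sets of parameters, and in particular across $\Gamma$ and the curves $\Gamma_n$. Since the growing modes are doubly periodic, they fit the setting of Shatah and Zeng \cite[Theorem~4.2]{SZ}, who deduce nonlinear instability from spectral instability for periodic waves with surface tension.

We do not prove that $m=1$ works on $Z$. A numerical evaluation, not used below, indicates that for small $\beta$ the function $b_0$ changes sign between $k_{*,1}=1$ and $k_{*,1}=2$, so we do not expect $Z$ to be empty.

Section~\ref{s2} describes the small periodic waves, and Section~\ref{s3} reduces the linear problem to finite dimensions. Section~\ref{s4} proves instability at zero frequency and the bifurcation result, and Section~\ref{s5} treats the region $\mathcal R$. The appendices contain two abstract instability criteria and the computations.

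\section{Preliminaries}\label{s2}

\subsection{Variational formulation}

Let $\psi$ be the trace of $\phi$ on the surface and $G(\eta)$ the Dirichlet--Neumann operator. The kinematic condition reads $G(\eta)\psi=\eta_t-\eta_x$. After elimination of $\psi$, the last equation in \eqref{euler} is the Euler--Lagrange equation of the action with density
\begin{equation}\label{action}
\tfrac12\alpha\eta^2+\beta\big(\sqrt{1+|\nabla\eta|^2}-1\big)-\tfrac12(\eta_t-\eta_x)\,G(\eta)^{-1}(\eta_t-\eta_x).
\end{equation}
For steady periodic or doubly periodic $\eta$, let $\J(\eta)$ be the mean value of \eqref{action}. Steady waves are the critical points of $\J$. We use throughout that Dirichlet--Neumann operators depend analytically on the surface and on the coefficients of the elliptic equation; see \cite{CN,Lannes}. In particular $\J':H^5\to H^3$ is analytic in $\eta$ and in the periods.

We label the function $e^{\ii(K\cdot(x,z)-\omega t)}$ by the \emph{mode} $\bm=(K,w)$, where $w=\omega+K_x$ is the frequency in the frame of the fluid at rest. Modes are added as vectors. Set
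\[
G_K=|K|\tanh|K|,\qquad E(\bm)=\alpha+\beta|K|^2-\frac{w^2}{G_K},\qquad U=\frac{wK}{G_K},
\]
with $E=\alpha$ and $U=0$ for the zero mode. Thus $E((k,0),k)=e(k)$ for $k\neq0$. A nonzero mode is \emph{free} if $E(\bm)=0$, that is, if $|w|=\Omega(|K|)$, where
\[
\Omega(\sigma)=\sqrt{(\alpha+\beta\sigma^2)\,\sigma\tanh\sigma}.
\]
Equivalently, $|K|^2=S(w)$. The function $S$ is even and real analytic on $\R$, $S'>0$ on $(0,\infty)$, and $S(w)=O(w^{4/3})$ as $w\to\infty$.

In Fourier variables, the Taylor expansion of the mean value of \eqref{action} is
\[
\tfrac12\sum E|\hat\eta|^2+\tfrac16\sum V_3\,\hat\eta_1\hat\eta_2\hat\eta_3+\tfrac1{24}\sum V_4\,\hat\eta_1\hat\eta_2\hat\eta_3\hat\eta_4+\dots,
\]
where the last two sums run over modes which add up to zero. By Appendix~\ref{aB},
\begin{align}
V_3&=\sum_{i<j}(U_i\cdot U_j+w_iw_j),\label{V3}\\
V_4&=\sum_{i<j}(G_{K_i}+G_{K_j})\,U_i\cdot U_j-\beta\sum_{ij|kl}(K_i\cdot K_j)(K_k\cdot K_l)\notag\\
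&\qquad-\sum_{ij|kl}\frac{\big(K_{ij}\cdot(U_i+U_j)\big)\big(K_{ij}\cdot(U_k+U_l)\big)}{G_{K_{ij}}}.\label{V4}
\end{align}
Here $ij|kl$ runs over the three pairings of the four modes, $K_{ij}=K_i+K_j$, and fractions with $K_{ij}=0$ are omitted. Both coefficients are unchanged when all modes change sign. The next result is proved in Appendix~\ref{aC}.

\begin{prop}\label{triad}
If three free modes with nonzero frequencies add up to zero, then $V_3>0$. This remains true if their $z$-components are purely imaginary, with $|K|^2$ understood as $K\cdot K$.
\end{prop}

\subsection{Two-dimensional steady periodic waves}\label{s22}

Fix $\alpha_0,\beta_0,\kappa_0$. To prove Theorem~\ref{main} it is enough to consider a sequence of periodic waves with
\[
(\alpha,\beta,\kappa,\eta)\to(\alpha_0,\beta_0,\kappa_0,0),
\]
and to obtain the conclusions along a subsequence, with $m$ fixed in advance. We suppress the index of the sequence and pass to subsequences freely. The symbols $o$, $O$, $\lesssim$ and $\asymp$ refer to this sequence.

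Let $\N$ be the set of roots of $e$ in $\kappa_0\NN$ at the limiting parameters. It is not empty, by the implicit function theorem. We write $\N=\{k\}$ or $\N=\{k,k'\}$ with $k=p\kappa_0<k'=q\kappa_0$. In the first case everything that refers to $q$ or $B$ below is absent.

With $\theta=\kappa x$, a variational Lyapunov--Schmidt reduction, as in \cite{CN}, gives
\[
\eta=Ae^{\ii p\theta}+Be^{\ii q\theta}+\text{c.c.}+O(\eps^2),\qquad \eps=|A|+|B|>0 .
\]
The right-hand side is analytic in $A,\bar A,B,\bar B$ and the parameters. It is a periodic wave precisely when $(A,B)$ is a critical point of the reduced functional $\Phi$. The reduction commutes with translations, $(A,B)\mapsto(e^{\ii p\vartheta}A,e^{\ii q\vartheta}B)$, and with the reflection $(A,B)\mapsto(\bar A,\bar B)$. We assign to the monomial $A^i\bar A^{i'}B^j\bar B^{j'}$ the \emph{charge} $p(i-i')+q(j-j')$. Only monomials of charge zero occur in $\Phi$.

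There are three cases.
\begin{description}
\item[Case I:] $e(2k)>0$. Then $\N=\{k\}$ or $k'<2k$.
\item[Case II:] $e(2k)=0$. Then $k'=2k$.
\item[Case III:] $e(2k)<0$. Then $(\alpha_0,\beta_0)\in\mathcal R$, $k=k_{*,1}$, and $\N=\{k\}$ or $k'>2k$.
\end{description}
In Case I, and whenever $\N=\{k\}$, the monomials of charge zero and degree at most four are functions of $|A|^2$ and $|B|^2$. Hence
\begin{equation}\label{Phi}
\Phi=d|A|^2+d'|B|^2-\chi|A|^4-\chi'|B|^4-\chi''|A|^2|B|^2+O(\eps^5),
\end{equation}
where $d=e(p\kappa)$ and $d'=e(q\kappa)$ tend to zero and the other coefficients converge. The following sign property is equivalent to the one found in \cite{HTW}. Appendix~\ref{aC} contains a short proof.

\begin{prop}\label{chi}
The limit of $\chi$ is nonzero and has the sign of $e(2k)$. The same holds for $\chi'$ and $e(2k')$.
\end{prop}

\section{Analysis of the linear operator}\label{s3}

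\subsection{The operator $\T$}

Set $\psi=-G(\eta)^{-1}\eta_x$ and $v=(1-\psi_x)/(1+\eta_x^2)$. Let $(\zeta,\dot\psi)e^{\ii\ell z}$ be a perturbation of $(\eta,\psi)$, and put $\nu=\ell^2$ and $\varphi=\dot\psi+v\eta_x\zeta$. The linearized equations take the standard form \cite{Lannes,RT}
\[
\zeta_t=(v\zeta)_x+G_\nu\varphi,\qquad \varphi_t=v\varphi_x-\A_\nu\zeta .
\]
Here $G_\nu$ is the Dirichlet--Neumann operator of $\partial_x^2+\partial_y^2-\nu$, which is positive, invertible and increasing in $\nu$ for $\nu>0$, and
\[
\A_\nu=-\beta\,\partial_x(1+\eta_x^2)^{-3/2}\partial_x+\beta\nu(1+\eta_x^2)^{-1/2}+\alpha+v(v\eta_x)_x .
\]
Solutions proportional to $e^{-\ii\omega t}$ correspond to the kernel of
\begin{equation}\label{T}
\T(\omega,\nu)=\A_\nu-(\omega+vD)\,G_\nu^{-1}(\omega+Dv),\qquad D=-\ii\partial_x .
\end{equation}
We let $\T$ act from $H^2$ to $L^2$ on the span of the functions $e^{\ii n\theta}$, $n\in\mu+\ZZ$, where $\mu$ is a real Floquet exponent. It is a compact perturbation of $\A_\nu$, and it is self-adjoint for real $\omega$ and $\nu>0$. The wave is $m$-unstable if $\T(\omega,\nu)$ has a kernel for some $\mu\in\ZZ/m$, $\nu>0$ and $\IM\omega>0$.

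Formula \eqref{T} makes sense for every small $\eta$, whether or not it is a wave, and gives the second variation of the action. Put $\bm_n=((n\kappa,\ell),\omega+n\kappa)$ and $\bs_j=((j\kappa,0),j\kappa)$. The matrix elements of $\T$ are then
\begin{equation}\label{Texp}
\begin{split}
\T_{nn'}={}&E(\bm_n)\delta_{nn'}+V_3(-\bm_n,\bm_{n'},\bs_{n-n'})\,\hat\eta_{n-n'}\\
&+\tfrac12\sum_{i+j=n-n'}V_4(-\bm_n,\bm_{n'},\bs_i,\bs_j)\,\hat\eta_i\hat\eta_j+O(\|\eta\|^3).
\end{split}
\end{equation}

We shall reduce $\T$ to the finite set of indices at which the limit of $E(\bm_n)$ vanishes, by taking the Schur complement $M$. This matrix is analytic in all variables, Hermitian for real $\omega$ and $\nu$, and singular exactly when $\T$ is. Translation invariance gives the following \emph{selection rule}: the power series of $M_{nn'}$ in $A,\bar A,B,\bar B$ contains only monomials of charge $n-n'$.

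\subsection{Reduction at zero frequency}

Let $\mu=0$, and let $\Pi$ denote the mean value. The kernel of $G_0$ consists of the constants, and $\Pi\,\partial_\nu G_\nu1=1+\Pi\eta$ at $\nu=0$. Therefore
\[
G_\nu^{-1}-\frac{\Pi}{\nu(1+\Pi\eta)}
\]
is holomorphic near $\nu=0$. Since $(\omega+vD)\Pi(\omega+Dv)=\omega^2\Pi$, the operator $\T(\nu s,\nu)$ is holomorphic for bounded $s$ and small $\nu$. At $\nu=0$ it is equal to $\J''(\eta)$.

The limit of $\J''(\eta)$ is the Fourier multiplier with symbol $e(n\kappa_0)$ for $n\ne0$ and $\alpha_0$ for $n=0$. We reduce to the indices $\pm p,\pm q$ and use the basis $\cos p\theta,\cos q\theta,\ii\sin p\theta,\ii\sin q\theta$. At $\eta=0$ the operator is diagonal in the exponentials, with $\partial_\nu E(\bm_n)>0$ even in $n$ and $\partial_\omega E(\bm_n)=-2n\kappa/G_{(n\kappa,0)}$ odd in $n$. We obtain
\begin{equation}\label{M0}
M(s,\nu)=M^0+\nu\left[\begin{pmatrix}\Lambda&-s\Sigma\\-s\Sigma&\Lambda\end{pmatrix}+o(1)\right]
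\end{equation}
for $\nu=o(1)$, locally uniformly in $s$, and the same expansion holds for $\partial_\nu M$. Here $\Lambda$ and $\Sigma$ are fixed positive diagonal matrices, and $M^0$ represents the Hessian of $\Phi$.

If $A$ and $B$ are real, the wave is even and $M(0,\nu)=M_e(\nu)\oplus M_o(\nu)$. The blocks $M_e(0)$ and $M_o(0)$ are one half of the Hessians of $\Phi$ in $(\RE A,\RE B)$ and in $(\IM A,\IM B)$, respectively.

\subsection{Reduction at a collision}

Fix real $\mu$, $\omega_0$ and $\nu_0>0$. Let $R_+$ and $R_-$ be the finite sets of $n\in\mu+\ZZ$ for which $\bm_n$ is free at $(\omega_0,\nu_0)$ and the limiting parameters, with positive and negative frequency $\omega_0+n\kappa_0$, respectively. We reduce to $R_+\cup R_-$ and denote by $C$ the block of $M$ with rows in $R_+$ and columns in $R_-$. Note that $n-n'>0$ for all its entries.

\begin{prop}\label{coll}
Let $\rho\to0$ be positive.
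\begin{enumerate}[(i)]
\item If $C=O(\rho)$ in a fixed complex neighborhood of $(\omega_0,\nu_0)$ and $|C(\omega_0,\nu_0)|\gtrsim\rho$, then along a subsequence $\T(\omega,\nu)$ has a kernel for some $\nu>0$ and $\IM\omega>0$.
\item If $n-n'=p$, the coefficient of $A$ in $C_{nn'}(\omega_0,\nu_0)$ has a positive limit. If $n-n'=q$, so does the coefficient of $B$.
\end{enumerate}
\end{prop}

\begin{proof}
The matrix $M$ converges to $\diag E(\bm_n)$. We have $\partial_\nu E(\bm_n)>0$, and $-\partial_\omega E(\bm_n)$ has the sign of the frequency. By Montel's theorem we may assume that $C/\rho$ converges, and (i) follows from Lemma~\ref{krein}. By \eqref{Texp}, the limits in (ii) are values of $V_3$ at three free modes, so Proposition~\ref{triad} applies.
\end{proof}

\section{Transverse dynamics}\label{s4}

\subsection{Transverse linear instability}

\begin{proof}[Proof of $1$-instability in Case I]
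By Proposition~\ref{chi}, both $\chi$ and $\chi'$ have positive limits. We may assume that $(|A|,|B|)/\eps\to(A_0,B_0)$. The two modes play the same role in what follows, so we may also assume that $A_0>0$. The equation $\partial_{\bar A}\Phi=0$ gives
\[
d=2\chi|A|^2+\chi''|B|^2+O(\eps^3).
\]
The terms displayed in \eqref{Phi} are invariant under independent rotations of $A$ and $B$. The corresponding unitary transformations commute with the constant matrix in \eqref{M0}. After such a transformation we may therefore compute $M^0$, up to $O(\eps^3)$, as if $A,B\ge0$.

Suppose first that $B_0>0$ or $\N=\{k\}$. The equation for $B$, if present, gives $d'=2\chi'|B|^2+\chi''|A|^2+O(\eps^3)$. Hence
\[
\eps^{-2}M^0\to H\oplus0,\qquad H_{11}=-4A_0^2\lim\chi<0 .
\]
Fix $\hat\nu>0$ so small that $H+\hat\nu\Lambda$ has a negative eigenvalue. By \eqref{M0}, $\det(\eps^{-2}M(s,\eps^2\hat\nu))$ converges locally uniformly to the nonzero polynomial
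\[
\det(\hat\nu\Lambda)\,\det\big(H+\hat\nu\Lambda-\hat\nu s^2\,\Sigma\Lambda^{-1}\Sigma\big).
\]
This polynomial has a root with $s^2<0$. By Hurwitz's theorem, $M(s,\eps^2\hat\nu)$ is singular for some $s$ with $\IM s>0$.

Suppose now that $B_0=0$. The entries of $M^0$ which couple $\pm p$ with $\pm q$ are $o(\eps^2)$, and the block of $\pm q$ is $(d'-\chi''|A|^2)I+o(\eps^2)$. Divide the rows $\pm p$ of $M(s,\eps^2\hat\nu)$ by $\eps^2$ and the rows $\pm q$ by $\max(\eps^2,|d'|)$. Along a subsequence the determinant converges to a product of two polynomials. The first is the one found above for a single mode. The second is quadratic in $s$ if $d'/\eps^2$ is bounded, and equal to $1$ if $|d'|/\eps^2\to\infty$. Hurwitz's theorem applies again.
\end{proof}

\begin{proof}[Proof of $1$-instability in Case II]
The wave has period $2\pi/(p\kappa)$, so we may assume that $p=1$ and $q=2$. If $A=0$, it has period $\pi/\kappa$, and Case~I applies with $2\kappa_0$ in place of $\kappa_0$. Otherwise we translate the wave so that $A>0$.

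By symmetry, $\Phi=\Psi(|A|^2,|B|^2,\RE(A^2\bar B))$ with $\Psi$ smooth. Its partial derivatives satisfy $\Psi_1,\Psi_2\to0$ and $\Psi_3\to\gamma$, where $\gamma=\lim V_3(\bs_1,\bs_1,-\bs_2)>0$. The equation for $\IM A$ reads $2A\Psi_3\IM B=0$. Thus $B$ is real and the wave is even. The equation for $\RE B$ is
\begin{equation}\label{Beq}
2B\Psi_2+A^2\Psi_3=0,\qquad\text{so that}\quad B\neq0,\quad A^2=o(|B|).
\end{equation}
For real arguments $\Phi$ is a function of $A^2$ and $B$. At the critical point this gives
\begin{equation}\label{Me}
M_e(0)=\begin{pmatrix}O(A^2)&A(\gamma+o(1))\\A(\gamma+o(1))&\Psi_2+O(B^2)\end{pmatrix},\qquad\det M_e(0)<0 .
\end{equation}
The matrix $M_o(0)$ has off-diagonal entry $A\Psi_3$, and it annihilates $(A,2B)$ by translation invariance. Its other eigenvalue is therefore $-\Psi_3(4B^2+A^2)/(2B)$.

The operator $\T(0,\nu)$ is positive on the modes $n\ne\pm1,\pm2$ for small $\nu$, so its Morse index is that of $M_e(\nu)\oplus M_o(\nu)$. Both blocks increase strictly with $\nu$. By Lemma~\ref{odd} it suffices to find $\nu>0$ at which they are invertible and have one negative eigenvalue in total. If $B<0$, any sufficiently small $\nu>0$ will do.

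Let $B>0$. Each block has exactly one negative eigenvalue at $\nu=0$. These eigenvalues cross zero at values $\nu_e,\nu_o=o(1)$, and we only have to show that $\nu_e\ne\nu_o$. Suppose that both are equal to $\nu$. By \eqref{M0},
\[
\nu\asymp B+A^2/B .
\]
The entries of $M_e-M_o$ are $2M_{n,-n'}$ with $n,n'\in\{1,2\}$. The selection rule and \eqref{Beq} give
\[
M_e(\nu)-M_o(\nu)=\begin{pmatrix}2\gamma B(1+o(1))&O(AB)\\O(AB)&O(B^2)\end{pmatrix}.
\]
Let $y\ne0$ belong to the kernel of $M_e(\nu)$. Since $M_o(\nu)\geq0$, the form above is nonpositive at $y$. Hence $|y_1|\lesssim(A+\sqrt B)|y_2|\lesssim\sqrt B\,|y_2|$.

The first row of $M_e(\nu)$ is $(O(\nu),A(\gamma+o(1)))$, because entries of odd charge are divisible by $A$. It annihilates $y$, so
\[
A\lesssim\nu\sqrt B\lesssim B^{3/2}+A^2/\sqrt B .
\]
As $A=o(\sqrt B)$, we find $A\lesssim B^{3/2}$. Then $\nu\asymp B$, and $M_e(0)=o(B)$ by \eqref{Beq} and \eqref{Me}. Thus $M_e(\nu)=\nu\Lambda+o(\nu)$ is positive definite, a contradiction.
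\end{proof}

\subsection{Dimension-breaking bifurcation}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
We start with the last assertion. If $\N=\{k\}$, a translation makes $A$ real. The wave is then even, and it is nondegenerate because $M_e(0)=-4\chi A^2+o(A^2)\ne0$. In Case~II with $A\neq0$, it is even after a translation and nondegenerate by \eqref{Me}. In Case~II with $A=0$, we work with the smaller period, for which $\N$ has one element.

Now let $\eta$ be even and nondegenerate. The form $\J''(\eta)$ has an even negative direction. This follows from $H_{11}<0$ in Case~I and from \eqref{Me} in Case~II. In Case~III, and in Case~II with $A=0$ after halving the period, it follows from $e(2k)<0$ and from Case~I, respectively. Consequently the lowest eigenvalue of $\T(0,\nu)$ on even periodic functions is negative for small $\nu>0$. Moreover,
\[
\partial_\nu\T(0,\nu)\ge\beta(1+\eta_x^2)^{-1/2},
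\]
since $G_\nu$ increases with $\nu$. This eigenvalue therefore vanishes at exactly one value $\nu=\ell_*^2$, and it is positive for larger $\nu$.

Consider $\J$ on doubly periodic $H^5$ functions which are even in $x$ and in $z$, with wavenumbers $\kappa$ and $\ell$, rescaled to a fixed torus. The wave $\eta$ is a critical point for every $\ell$. The Hessian there is an elliptic operator plus lower order terms, and is Fredholm of index zero from $H^5$ to $H^3$. On $\zeta(x)\cos(n\ell z)$ it acts as $\T(0,n^2\ell^2)$. At $\ell=\ell_*$ it is invertible for $n=0$ by nondegeneracy, and for $n\geq2$ by positivity. Its kernel thus lies in the component $n=1$ and has some finite dimension $N\geq1$.

A Lyapunov--Schmidt reduction gives an analytic function $f(y,\ell)$, $y\in\R^N$, whose critical points in $y$ correspond to the nearby steady waves, and $\nabla_yf(0,\ell)=0$. The Hessian of $f$ at $y=0$ vanishes for $\ell=\ell_*$ and has a positive definite $\ell$-derivative there. So $y=0$ is a nondegenerate maximum for $\ell<\ell_*$ and a nondegenerate minimum for $\ell>\ell_*$.

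The critical groups of a critical point are constant along a smooth family of functions, as long as it is the only critical point in a fixed ball \cite{Chang}. They are different for a maximum and a minimum. Hence $(0,\ell_*)$ belongs to the closure of the semianalytic set $\{\nabla_yf=0,\ y\ne0\}$. The curve selection lemma \cite{Loj} provides an analytic curve through $(0,\ell_*)$ which lies in this set for $\tau>0$, and then for all small $\tau\ne0$ by analyticity. The corresponding waves depend on $z$ because $y\neq0$.
\end{proof}

\section{The parameter region $\mathcal R$}\label{s5}

It remains to prove instability in Case~III. We first define the coupling coefficient. Let $(\alpha,\beta)\in\mathcal R$ and $k=k_{*,1}$, so that $\Omega(k)=k$ and $\Omega(2k)<2k$, and let $\ba=((k,0),k)$. For real $w$ set
\[
\xi(w)=k+\frac{S(w)-S(2k-w)}{4k},\qquad \ell(w)^2=S(w)-\xi(w)^2,
\]
and
\[
\bm'=((\xi,\ell),w),\qquad \bm''=2\ba-\bm',\qquad \bt=\ba-\bm' .
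\]
The modes $\bm'$ and $\bm''$ are free. We define
\begin{equation}\label{b}
\begin{split}
b(w)={}&\tfrac12V_4(\bm',\bm'',-\ba,-\ba)-\frac{V_3(\ba,\ba,-2\ba)\,V_3(\bm',\bm'',-2\ba)}{2e(2k)}\\
&-\frac{V_3(\bm',\bt,-\ba)\,V_3(\bm'',-\bt,-\ba)}{E(\bt)} .
\end{split}
\end{equation}

Since $\Omega(2k)<2k$, the equation
\[
\Omega(\ell_0)+\Omega\Big(\sqrt{4k^2+\ell_0^2}\,\Big)=2k
\]
has a unique solution $\ell_0>0$. Let $w_0=\Omega(\ell_0)\in(0,2k)$. Then $\xi(w_0)=0$, $\xi'(w_0)>0$ and $\ell(w_0)^2=\ell_0^2$. At $w=w_0$ the wave vector of $\bt$ is longer than $k$ and its frequency satisfies $|k-w_0|<k$, so $E(\bt)>0$. Thus $b$ is analytic near $w_0$, and
\[
b_0(\alpha,\beta)=b(w_0)
\]
is an analytic function on $\mathcal R$. We put $Z=\{b_0=0\}$. The following is proved in Appendix~\ref{aD}.

\begin{prop}\label{bprop}
\begin{enumerate}[(i)]
\item For every $(\alpha,\beta)\in\mathcal R$, the function $b$ does not vanish identically near $w_0$.
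\item The set $\mathcal R$ is connected, and $b_0\not\equiv0$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}(i) and (ii) in Case III]
All coefficients are taken at $(\alpha_0,\beta_0)$. If $b_0\neq0$, let $m=1$, $\mu=0$ and $w=w_0$. Otherwise let $m$ be any large integer, let $\mu=-1/m$, and choose $w$ near $w_0$ with $\xi(w)=\kappa_0/m$. By Proposition~\ref{bprop}(i), in both cases we have $b(w)\neq0$, $\ell(w)^2>0$, $E(\bt)>0$ and $0<w<2k$. Along a subsequence, one of the following alternatives holds.

\emph{(a) $B=o(|A|^2)$.} This includes the case $\N=\{k\}$. Take $\omega_0=\xi(w)-w$ and $\nu_0=\ell(w)^2$. Up to the sign of $\ell$, the indices $\mu$ and $\mu+2p$ correspond to the modes $-\bm'$ and $\bm''$. Hence $\mu\in R_-$ and $\mu+2p\in R_+$.

If some pair in $R_+\times R_-$ has difference $p$, Proposition~\ref{coll} applies with $\rho=|A|$. Otherwise $C=O(|A|^2)$ by the selection rule, and we compute the coefficient of $A^2$ in $C_{\mu+2p,\mu}$. The steady equation gives
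\[
\hat\eta_{2p}=-\frac{V_3(\ba,\ba,-2\ba)}{2e(2k)}A^2+o(|A|^2).
\]
Together with \eqref{Texp}, this yields the first two terms of \eqref{b}. The Schur complement contributes at this order only through the index $\mu+p$. This index corresponds to $\bt$, which is not free, and yields the last term. Thus
\[
C_{\mu+2p,\mu}(\omega_0,\nu_0)=b(w)A^2+o(|A|^2),
\]
and Proposition~\ref{coll}(i) applies with $\rho=|A|^2$. The wave is $m$-unstable.

\emph{(b) $|B|\gtrsim|A|^2$.} Here we use the Floquet exponent $0$. Since $k<k'-k<k'$, we have $\Omega(k)+\Omega(k'-k)<k'$. So there is $\nu_0>0$ with
\[
\Omega\big(\sqrt{k^2+\nu_0}\,\big)+\Omega\big(\sqrt{(k'-k)^2+\nu_0}\,\big)=k' .
\]
For $\omega_0=k-\Omega(\sqrt{k^2+\nu_0})$ we obtain $-p\in R_-$ and $q-p\in R_+$.

If some pair in $R_+\times R_-$ has difference $p$, Proposition~\ref{coll} applies with $\rho=\eps$, because both $A$ and $B$ then occur in $C$ with nonzero coefficients. Otherwise $C=O(|B|+|A|^2)=O(|B|)$. Since $q>2p$, a monomial of charge $q$ other than $B$ is $O(\eps|B|+|A|^3)=o(|B|)$. Hence $|C_{q-p,-p}(\omega_0,\nu_0)|\gtrsim|B|$ by Proposition~\ref{coll}(ii), and part (i) of that proposition applies with $\rho=|B|$. The wave is $1$-unstable, and so $m$-unstable for every $m$.
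\end{proof}

This completes the proof of Theorem~\ref{main}.

\appendix

\section{Two instability criteria}\label{aA}

The first criterion is a version of the Kelvin--Tait--Chetaev theorem. It is close to the criteria in \cite{RT,Godey}.

\begin{lem}\label{odd}
Let $\mu=0$ and $\nu>0$. If $\T(0,\nu)$ is invertible and has an odd number of negative eigenvalues, then $\T(\ii\lambda,\nu)$ has a kernel for some $\lambda>0$.
\end{lem}

\begin{proof}
The operator $\T(\ii\lambda,\nu)=\A_\nu+(\lambda-v\partial_x)G_\nu^{-1}(\lambda-\partial_xv)$ is real. For real $\zeta$,
\[
\langle\T(\ii\lambda,\nu)\zeta,\zeta\rangle=\langle\T(0,\nu)\zeta,\zeta\rangle+\lambda^2\langle G_\nu^{-1}\zeta,\zeta\rangle
\ge c_1\|\zeta\|_{H^1}^2+(c_1\lambda^2-c_2)\|\zeta\|_{H^{-1/2}}^2
\]
with constants $c_1,c_2>0$. Choose $c$ such that $L=\A_\nu+c$ is positive definite. Then $L^{-1}\T(\ii\lambda,\nu)$ is a compact perturbation of the identity in $H^2$. Its Leray--Schauder index is $-1$ at $\lambda=0$. For large $\lambda$ the index is $+1$, since the segment joining it to the identity consists of injective operators. So it is not invertible for some $\lambda>0$.
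\end{proof}

The second criterion extends the familiar description of a collision of two eigenvalues of opposite signature \cite{MS}. It needs no information on the couplings between modes of equal signature, which may be much larger than $\rho_j$.

\begin{lem}\label{krein}
Let $M_j(\omega,\nu)$ be $N\times N$ matrices, holomorphic in a fixed neighborhood of $0\in\mathbb C^2$ and Hermitian for real arguments. Assume that $M_j\to\diag(E_n)$ uniformly, where
\[
E_n(0)=0,\qquad\partial_\nu E_n(0)>0,\qquad s_n=-\partial_\omega E_n(0)/\partial_\nu E_n(0)\ne0 .
\]
Let $C_j$ be the block with rows $\{s_n>0\}$ and columns $\{s_n<0\}$. Assume that $C_j/\rho_j\to C$ uniformly, where $0<\rho_j\to0$ and $C(0)\neq0$. Then for large $j$, $\det M_j$ has a zero with $\nu$ real and $\IM\omega>0$.
\end{lem}

\begin{proof}
We work in a bidisc $|\omega|<2r$, $|\nu|<r'$, where $r'$ is small and $r$ is much smaller. Each $E_n(\omega,\cdot)$ has a single zero $\nu_n(\omega)=s_n\omega+O(\omega^2)$. For large $j$, the function $\det M_j(\omega,\cdot)$ has $N$ zeros, and the Hermitian part of $\partial_\nu M_j$ is positive definite. For real $\omega$ all these zeros are real, since $\IM\langle M_jy,y\rangle$ then has the sign of $\IM\nu$.

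Fix a contour $\mathcal C$ in the right half-plane around the positive numbers $s_n$. For $\omega$ near the circle $|\omega|=r$, let $f_j(\omega)$ be the sum of the zeros inside $\omega\,\mathcal C$. This function is holomorphic.

Suppose that the conclusion fails for $M_j$. For $\IM\omega>0$ no zero is real, so the sum $F(\omega)$ of the zeros with $\IM\nu>0$ is holomorphic. As $\omega$ approaches the real axis, $\IM F\to0$. By the reflection principle $F$ extends holomorphically to $|\omega|<2r$. Since $F=f_j$ near $\omega=\ii r$, the two functions agree near the whole circle, and
\begin{equation}\label{zero}
\oint_{|\omega|=r}f_j(\omega)\dif\omega=0 .
\end{equation}

We now evaluate this integral. Let $M_+$ and $M_-$ be the diagonal blocks of $M_j$. The remaining block is $C_j^\sharp(\omega,\nu)=C_j(\bar\omega,\bar\nu)^*$. On $\omega\,\mathcal C$ we have
\[
\det M_j=\det M_+\det M_-\det(I-X),\qquad X=M_+^{-1}C_jM_-^{-1}C_j^\sharp=O(\rho_j^2).
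\]
Insert this into $2\pi\ii f_j=\oint_{\omega\mathcal C}\nu\,\partial_\nu\log\det M_j\dif\nu$. The first factor contributes the sum of all zeros of $\det M_+(\omega,\cdot)$, which is holomorphic in $|\omega|<2r$. The second factor contributes nothing. After an integration by parts, the third contributes $\oint_{\omega\mathcal C}\tr X\dif\nu+O(\rho_j^4)$. Taking residues in $\nu$ and then in $\omega$, we find
\begin{align*}
\frac{1}{2\pi\ii\rho_j^2}\oint_{|\omega|=r}f_j\dif\omega\ \longrightarrow\ &\frac1{2\pi\ii}\oint_{|\omega|=r}\ \sum_{s_n>0>s_{n'}}\frac{C_{nn'}C^\sharp_{n'n}}{E_{n'}\,\partial_\nu E_n}\big(\omega,\nu_n(\omega)\big)\dif\omega\\
&=\sum_{s_n>0>s_{n'}}\frac{|C_{nn'}(0)|^2}{\partial_\nu E_n(0)\,\partial_\nu E_{n'}(0)\,(s_n-s_{n'})}>0 .
\end{align*}
So \eqref{zero} is impossible for large $j$.
\end{proof}

\section{Expansion of the action}\label{aB}

In this appendix subscripts on $G$ indicate the degree in $\eta$. The first terms in the expansion of $G(\eta)$ are \cite{CN,Lannes} the multiplier $G_{(0)}$ with symbol $G_K$, and
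\begin{align*}
G_{(1)}&=-\nabla\cdot\eta\nabla-G_{(0)}\eta G_{(0)},\\
G_{(2)}&=\tfrac12\big(\Delta\eta^2G_{(0)}+G_{(0)}\eta^2\Delta\big)+G_{(0)}\eta G_{(0)}\eta G_{(0)} .
\end{align*}
Put $f=\eta_t-\eta_x$, $\varphi=G_{(0)}^{-1}f$ and $F=\nabla\cdot(\eta\nabla\varphi)$. The cubic part of $\int fG(\eta)^{-1}f$ is
\[
-\int\varphi\,G_{(1)}\varphi=-\int\eta\,(|\nabla\varphi|^2-f^2).
\]
Its quartic part is
\begin{align*}
\int\Big(G_{(1)}\varphi\,G_{(0)}^{-1}G_{(1)}\varphi-\varphi\,G_{(2)}\varphi\Big)
&=\int\Big(FG_{(0)}^{-1}F+2\eta fF-\eta^2f\Delta\varphi\Big)\\
&=\int\Big(FG_{(0)}^{-1}F-\eta^2\,\nabla f\cdot\nabla\varphi\Big).
\end{align*}
The surface energy adds $-\frac\beta8|\nabla\eta|^4$ to the quartic part of \eqref{action}. On a mode $(K,w)$, the operators which map $\eta$ to $f$, $\nabla\varphi$ and $\nabla f$ have symbols $-\ii w$, $U$ and $G_KU$. Symmetrization gives \eqref{V3} and \eqref{V4}.

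\section{Signs of the coefficients $V_3$ and $\chi$}\label{aC}

\begin{proof}[Proof of Proposition~\ref{triad}]
After relabeling and a change of all signs, the frequencies are $w_1,w_2,-w_3$ with $w_1,w_2>0$ and $w_3=w_1+w_2$. Write
\[
S_j=S(w_j)=\sigma_j^2,\qquad G_j=\sigma_j\tanh\sigma_j,\qquad r_j=w_j/G_j .
\]
The wave vectors add up to zero, so their inner products are determined by the $S_j$. Formula \eqref{V3} becomes
\[
2V_3=r_1r_2(S_3-S_1-S_2)+r_1r_3(S_3+S_1-S_2)+r_2r_3(S_3+S_2-S_1)-\sum_jw_j^2 .
\]
Comparing the coefficients of $S_1$, $S_2$ and $S_3$, one checks that
\begin{equation}\label{ident}
\begin{split}
2V_3={}&(r_1+r_2-r_3)(r_3S_3-r_1S_1-r_2S_2)\\
&+r_1r_2r_3\Big(\frac{S_3}{r_3}-\frac{S_1}{r_1}-\frac{S_2}{r_2}\Big)+\sum_j(r_j^2S_j-w_j^2).
\end{split}
\end{equation}
Regard $r$, $S$ and $\sigma$ as functions of $w>0$. By the dispersion relation,
\[
\frac rw=\frac1{\sigma\tanh\sigma},\qquad\frac{rS}w=\sigma\coth\sigma,\qquad\frac{S}{rw}=\frac{S}{\alpha+\beta S}.
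\]
The first quotient decreases with $w$ and the other two increase. Hence $r$ is subadditive, while $rS$ and $S/r$ are superadditive. Finally, $r^2S=w^2\coth^2\sigma>w^2$. Every bracket in \eqref{ident} is therefore positive.
\end{proof}

For the remaining computations we measure lengths in units of $1/k$, where $k$ is the root under consideration. This multiplies the coefficients by positive factors. The root becomes $1$, and the depth, gravity and surface tension become
\[
h=k,\qquad g=\alpha/k,\qquad T=\beta k .
\]
With $u=\coth h>1$ and $u_2=\coth2h=(u^2+1)/(2u)$, we have
\[
g+T=u,\qquad e_2:=e(2k)/k=g+4T-2u_2=3T-1/u .
\]

\begin{proof}[Proof of Proposition~\ref{chi}]
For $\ba=((1,0),1)$, formulas \eqref{V3} and \eqref{V4} give
\begin{gather*}
V_3(\ba,-\ba,0)=u^2-1,\qquad V_3(\ba,\ba,-2\ba)=3u^2-1,\\
V_4(\ba,\ba,-\ba,-\ba)=8u-4u^3-3T .
\end{gather*}
Eliminating the mean value and the second harmonic, we obtain in the limit
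\[
\chi=u^3-2u+\frac{3T}4+\frac{(u^2-1)^2}{2g}+\frac{(3u^2-1)^2}{4e_2}.
\]
If $e_2>0$, we use $3T>e_2$ and the inequality of arithmetic and geometric means:
\[
\chi>u^3-2u+\tfrac12(3u^2-1)=(u-1)\big(u^2+\tfrac52u+\tfrac12\big)>0 .
\]
If $e_2<0$, then $3T<1/u<u$, $g>2/(3u)$ and $e_2>-1/u$. Hence
\[
\frac\chi u<u^2-\tfrac74+\tfrac34(u^2-1)^2-\tfrac14(3u^2-1)^2=u^2-\tfrac54-\tfrac32u^4<0 .
\]
The same computation applies to $\chi'$.
\end{proof}

\section{The coefficient $b$}\label{aD}

\begin{proof}[Proof of Proposition~\ref{bprop}(i)]
The wave vectors enter \eqref{b} only through their inner products, which are polynomials in $\xi$ and $\ell^2$. Also $G_K$ is a meromorphic function of $K\cdot K$, and no denominator vanishes at $w_0$. So $b$ extends meromorphically to a neighborhood of the real $w$-axis, regardless of the sign of $\ell^2$. It is enough to find a pole.

The mode $\bt$ has frequency $k-w$, and the square of its wave vector is $\frac12(S(w)+S(w-2k))-k^2$. It is therefore free at the zeros of
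\[
f(w)=\tfrac12\big(S(w)-2S(w-k)+S(w-2k)\big)-k^2 .
\]
We have $f(2k)=\frac12S(2k)-2k^2>0$, because $\Omega(2k)<2k$. If $f$ were positive on $[2k,\infty)$, the second differences of the sequence $S(nk)$ would exceed $2k^2$. This contradicts $S(w)=O(w^{4/3})$. Hence $f(w_*)=0$ for some $w_*>2k$.

At $w_*$ the modes $\bm'$, $\bm''$, $\bt$ and $\ba$ are all free, with nonzero frequencies $w_*$, $2k-w_*$, $k-w_*$ and $k$. In particular $G_K\neq0$ for each of them, so all the coefficients $V_3$ and $V_4$ in \eqref{b} are finite. Both factors in the numerator of the last term are positive by Proposition~\ref{triad}, whereas $E(\bt)=0$. Thus $w_*$ is a pole.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bprop}(ii)]
In the units of Appendix~\ref{aC}, the set $\mathcal R$ is given by $h>0$ and $0<T<1/(3u)$, and so it is connected.

Fix $h$ and let $T\uparrow1/(3u)$. Then $w_0\asymp\ell_0\to0$. The vector $U$ of the mode $\bm'$ stays bounded and points in the $z$-direction, and $V_4$ stays bounded. The relations $E(\bm'')=0$ and $E(\ba)=0$ give
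\[
e_2=-2u_2w_0+O(w_0^2),\qquad E(\bt)=2uw_0+O(w_0^2).
\]
By \eqref{V3},
\begin{gather*}
V_3(\bm',\bm'',-2\ba)\to4(u_2^2-1),\qquad V_3(\bm',\bt,-\ba)\to u^2-1,\\
V_3(\bm'',-\bt,-\ba)\to3u^2-1 .
\end{gather*}
Therefore
\[
w_0b_0\to(3u^2-1)\Big(\frac{u_2^2-1}{u_2}-\frac{u^2-1}{2u}\Big)=(3u^2-1)\Big(\frac2{\sinh4h}-\frac1{\sinh2h}\Big)<0 ,
\]
and $b_0\not\equiv0$.
\end{proof}

\end{document}
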